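\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Low Rank Solutions of the Signed Positive Semidefinite Matrix Completion Problem for All Signed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every signed graph on $n$ vertices, the signed Colin de Verdi\`ere parameter $\nu$ determines the worst-case minimum rank of the signed positive semidefinite matrix completion problem up to a logarithmic factor. Some feasible instance has no solution of rank below $\nu$, while every feasible instance has a solution of rank at most $\nu\log_2(n+1)$. Such a solution is found by a short sequence of semidefinite programs with random rank-one objectives.
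The proof rests on a local version of the Barvinok--Pataki bound, and it applies to every bounded semidefinite program whose constraints span the squares of a basis of linear forms.
As corollaries we bound the rank for signed graphs on surfaces, and we determine the realizable dimension of tensegrities and the Pythagoras number of real projective varieties up to a logarithmic factor.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a loopless graph on $V=\{1,\dots,n\}$, possibly with parallel edges, and let $\Sigma\subseteq E$. The edges in $\Sigma$ are called {\em odd}, the others {\em even}, and $(G,\Sigma)$ is a {\em signed graph}. For $c\in[-1,1]^E$, the {\em signed positive semidefinite matrix completion problem} ${\rm P}(G,\Sigma,c)$ of Tanigawa~\cite{t} asks for a matrix $X\succeq 0$ with
\[
X[i,i]=1\ (i\in V),\qquad X[i,j]\geq c(ij)\ (ij\in E\setminus\Sigma),\qquad X[i,j]\leq c(ij)\ (ij\in\Sigma).
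\]
A solution of rank $k$ is the Gram matrix of $n$ unit vectors in $\R^k$, so one wants the rank to be small. We write $\gd(G,\Sigma)$ for the least $k$ such that every feasible ${\rm P}(G,\Sigma,c)$ has a solution of rank at most $k$.

Tanigawa proved that $\gd(G,\Sigma)\leq 3$ if $(G,\Sigma)$ has no odd-$K_4$ minor, and that $\gd(G,\Sigma)\leq 2$ if it has no odd-$K_3^2$ minor either. By a theorem of Arav et al.~\cite{ahlv16}, the latter signed graphs are those whose signed Colin de Verdi\`ere parameter $\nu(G,\Sigma)$ is at most two. (The definition is recalled in Section~\ref{subsec:nu}.) Tanigawa asked for larger classes in which low rank completions can be found.

The ordinary completion problem is the case in which each edge is replaced by an odd and an even copy. Then $\gd$ is the {\em Gram dimension} of Laurent and Varvitsiotis~\cite{lv14}, which is closely related to the realizable dimension of Belk and Connelly~\cite{bc}, and $\nu$ is van der Holst's parameter $\nu^=$~\cite{h03}. Laurent and Varvitsiotis proved that $\nu^=\leq\gd$ and that the graphs with value at most four are the same for both parameters, and they asked whether equality always holds~\cite{lv14,lv}.

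The inequality $\nu\leq\gd$ has a simple meaning. A matrix attaining $\nu$ is a dual solution that forces a completion of rank $\nu$ to be unique. The issue is whether such certificates account for all instances of high rank. Two general upper bounds on the Gram dimension are known: treewidth plus one~\cite{lv14}, and the bound of Barvinok~\cite{b95} and Pataki~\cite{p98}, which is about the square root of twice the number of constraints. Together with~\cite{c98} and the polynomial grid theorem~\cite{cc}, the first bounds $\gd$ by a polynomial of high degree in $\nu^=$. Neither relates $\gd$ to $\nu$ for signed graphs, since $K_n$ with only even edges has $\nu=1$.

Our main theorem (Theorem~\ref{thm:main}) says that, for every signed graph,
\[
\nu(G,\Sigma)\ \leq\ \gd(G,\Sigma)\ \leq\ \nu(G,\Sigma)\log_2(n+1).
\]
So dual certificates of uniqueness are, up to a logarithmic factor, the only obstruction to low rank. We do not settle whether the factor can be removed.

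The proof uses no graph structure theory. We repeatedly subtract from the instance a rank-one matrix $ww^\top$, where $w$ is an extreme point of the convex set of all vectors that can be subtracted. If the remaining instance lives on a subspace of dimension $k$, then the step has removed more than $k$ independent constraints (Lemma~\ref{lem:peel}). On the other hand, on every such subspace there are at most $\nu k$ independent constraints (Lemma~\ref{lem:dim}). The number of constraints therefore decays geometrically.

The first fact holds for every semidefinite program with a bounded feasible region, and gives a rank bound in terms of the densest face (Theorem~\ref{thm:local}). The second needs only that the constraints span enough matrices of rank one. The main theorem thus extends to tensegrities, where it shows that the realizable dimension and the super stability number of Oba and Tanigawa~\cite{ot} agree up to a logarithmic factor. It also extends to the Pythagoras numbers of real varieties studied by Blekherman et al.~\cite{bssv}.

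Section~\ref{sec:pre} sets up the problem for a general cone of constraints. The main results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}, which ends with the algorithm. Sections~\ref{sec:surface}, \ref{sec:tensegrity} and~\ref{sec:sos} contain the applications to surfaces, tensegrities and sums of squares.

\section{Preliminaries}\label{sec:pre}
Let $\cS^n$ be the space of real symmetric matrices of size $n$, with $\langle A,B\rangle={\rm Tr}(AB)$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$ and $E_{ij}=(e_ie_j^\top+e_je_i^\top)/2$. For a signed graph, put $\sigma(e)=1$ if $e$ is even and $\sigma(e)=-1$ if $e$ is odd.

For a subspace $N\subseteq\R^n$, let $\cS(N)$ be the space of quadratic forms on $N$, and let $\Omega|_N$ be the restriction of the form $x^\top\Omega x$ to $N$. We use the same notation for sets of matrices. If the columns of $K$ form a basis of $N$, then $\Omega|_N$ has matrix $K^\top\Omega K$. The symmetric matrices with range in $N$ are the matrices $KYK^\top$, and $\langle\Omega,KYK^\top\rangle=\langle K^\top\Omega K,Y\rangle$. In this way every notion defined for $\R^n$ applies to $N$. None of them will depend on the choice of basis.

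\subsection{SDP formulation}
A {\em constraint cone} is a finitely generated convex cone $\cC\subseteq\cS^n$ that contains a positive definite matrix. It may be a linear subspace. For $X_0\succeq 0$ put
\[
F(\cC,X_0)=\{X\succeq 0\mid \langle\Omega,X\rangle\leq\langle\Omega,X_0\rangle\ \text{ for all }\Omega\in\cC\}.
\]
This is a nonempty compact convex set. If $\cC$ is a subspace $\cW$, it consists of the matrices $X\succeq0$ with $X-X_0\in\cW^\perp$. Let $\gd(\cC)$ be the least $k$ such that $F(\cC,X_0)$ contains a matrix of rank at most $k$ for every $X_0\succeq 0$.

The relative interior $\ri\cC$ consists of the combinations of the generators in which all coefficients are positive, and it is open in $\spa\cC$. Hence $\ri\cC+\cC\subseteq\ri\cC$ and $(\ri\cC)|_N=\ri(\cC|_N)$. It also follows that
\begin{equation}\label{eq:ri}
\text{a linear functional that is $\leq0$ on $\cC$ and zero at a point of $\ri\cC$ vanishes on $\spa\cC$.}
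\end{equation}

We say that $\cC$ satisfies the {\em rank-one condition} if there is a basis $z_1,\dots,z_n$ of $\R^n$ with $z_iz_i^\top\in\spa\cC$ for all $i$. For every subspace $N$, the restriction $\cC|_N$ is again a constraint cone. It inherits the rank-one condition, because the restrictions of the linear forms $z_i^\top x$ span the dual of $N$.

\subsection{The parameter $\nu$}\label{subsec:nu}
Call $\Omega\in\ri\cC$ {\em stable} if $\Omega\succeq0$ and $(\spa\cC)|_{\ker\Omega}=\cS(\ker\Omega)$. Let $\nu(\cC)$ be the largest corank of a stable matrix. The positive definite members of $\ri\cC$ are stable, so $\nu(\cC)$ is defined.

The following is the uniqueness argument of Connelly~\cite{c82} and of Laurent and Varvitsiotis~\cite{lv}.
\begin{lemma}\label{lem:lower}
If $\Omega$ is stable and $X_0\succeq0$ has range $\ker\Omega$, then $F(\cC,X_0)=\{X_0\}$. In particular $\nu(\cC)\leq\gd(\cC)$.
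\end{lemma}
\begin{proof}
Let $X\in F(\cC,X_0)$. Then $0\leq\langle\Omega,X\rangle\leq\langle\Omega,X_0\rangle=0$. So $X$ has range in $\ker\Omega$, and $X-X_0$ is orthogonal to $\spa\cC$ by (\ref{eq:ri}). Since $\spa\cC$ restricts onto $\cS(\ker\Omega)$, we get $X=X_0$.
\end{proof}

For a signed graph, let $\cC(G,\Sigma)$ be the cone generated by $\pm E_{ii}$ for $i\in V$ and by $-\sigma(e)E_{ij}$ for $e=ij\in E$. It is a constraint cone and satisfies the rank-one condition. Its relative interior $S(G,\Sigma)$ consists of the symmetric matrices whose off-diagonal entry at $(i,j)$ is
\begin{itemize}
\item zero if no edge joins $i$ and $j$,
\item negative if only even edges join them, and positive if only odd edges do,
\item unrestricted if edges of both kinds join them.
\end{itemize}
A matrix $\Omega\in S(G,\Sigma)$ has the {\em Strong Arnold Property} (SAP) if $X=0$ is the only symmetric matrix that satisfies $\Omega X=0$ and vanishes on the diagonal and on $E$. The {\em signed Colin de Verdi\`ere parameter} $\nu(G,\Sigma)$ is the largest corank of a positive semidefinite matrix in $S(G,\Sigma)$ with the SAP~\cite{ahlv16}.

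\begin{lemma}\label{lem:signed}
For $\cC=\cC(G,\Sigma)$ we have $\nu(G,\Sigma)=\nu(\cC)$ and $\gd(G,\Sigma)=\gd(\cC)$.
\end{lemma}
\begin{proof}
The SAP says that no nonzero symmetric matrix with range in $\ker\Omega$ is orthogonal to $\spa\cC$. This is equivalent to $(\spa\cC)|_{\ker\Omega}=\cS(\ker\Omega)$, which gives the first equality.

If $X_0$ solves ${\rm P}(G,\Sigma,c)$, then so does every member of $F(\cC,X_0)$. Hence $\gd(G,\Sigma)\leq\gd(\cC)$. Conversely, suppose that $F(\cC,X_0)$ contains no matrix of rank below $k$. The same holds for $F(\cC,X_0+\varepsilon I)$ with small $\varepsilon>0$, since otherwise we could pass to a limit of such matrices. Choose a positive diagonal matrix $D$ so that $X_1=D(X_0+\varepsilon I)D$ has unit diagonal, and put $c(e)=X_1[i,j]$ for $e=ij$. The solutions of ${\rm P}(G,\Sigma,c)$ are the matrices $DXD$ with $X\in F(\cC,X_0+\varepsilon I)$, so $\gd(G,\Sigma)\geq k$.
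\end{proof}

\subsection{Face subspaces}
A subspace $N$ is a {\em face subspace} of $\cC$ if there is a chain $\R^n=N^0\supseteq N^1\supseteq\dots\supseteq N^l=N$, with $l\geq0$, in which each $N^{j+1}$ is the kernel of a positive semidefinite form in $\cC|_{N^j}$.

By convexity, the range of a maximum rank member of $F(\cC,X_0)$ contains the range of every member. We call it the {\em support} of $F(\cC,X_0)$. The next lemma is facial reduction~\cite{bw}.

\begin{lemma}\label{lem:facial}
The support of $F(\cC,X_0)$ is a face subspace of $\cC$.
\end{lemma}
\begin{proof}
We use induction on $n$. If $F(\cC,X_0)$ has a positive definite member, the support is $\R^n$. Otherwise the open cone of positive definite matrices is disjoint from $X_0+\cC^\circ$, where $\cC^\circ$ is the polar cone. A separating hyperplane gives a nonzero $\Omega\succeq0$ with $\Omega\in\cC^{\circ\circ}=\cC$ and $\langle\Omega,X_0\rangle\leq0$. Every member of $F(\cC,X_0)$ then has range in $\ker\Omega$, and we apply the induction hypothesis to $\cC|_{\ker\Omega}$.
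\end{proof}

\section{Bounding the Minimum Rank}\label{sec:main}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $(G,\Sigma)$ be a signed graph with $n\geq1$ vertices, and let $\nu=\nu(G,\Sigma)$. Then
\[
\nu\ \leq\ \gd(G,\Sigma)\ \leq\ \min\left\{\nu\log_2(n+1),\ \ \nu+\Bigl(\nu+\frac12\Bigr)\ln\frac{n+1}{\nu+1}\right\}.
\]
\end{theorem}

By Lemma~\ref{lem:signed}, this is a special case of the next statement.

\begin{theorem}\label{thm:cone}
Let $\cC\subseteq\cS^n$ be a constraint cone that satisfies the rank-one condition, and let $s=\nu(\cC)$. Then
\[
s\ \leq\ \gd(\cC)\ \leq\ \min\left\{s\log_2(n+1),\ \ s+\Bigl(s+\frac12\Bigr)\ln\frac{n+1}{s+1}\right\}.
\]
\end{theorem}

The rank-one condition cannot be dropped. Identify $\R^{2q}$ with $\mathbb{C}^q$, and let $\cW$ be the space of Hermitian forms. The kernel of a member of $\cW$ is a complex subspace, and every member is invariant under multiplication by $\sqrt{-1}$. Hence $\nu(\cW)=0$. But $\sum_{j=1}^k w_jw_j^\top$ lies in $F(\cW,I)$ only if the complex matrix $\sum_{j=1}^k w_jw_j^*$ equals $2I$. So $\gd(\cW)\geq q$.

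Without the rank-one condition we still obtain a bound. Let $\cW\subseteq\cS^n$ be a subspace that contains a positive definite matrix, and define its {\em density} by
\[
\Delta(\cW)=\max\left\{\frac{\dim\cW|_N}{\dim N}\ \Big|\ N\neq\{0\}\text{ is a face subspace of }\cW\right\}.
\]

\begin{theorem}\label{thm:local}
$\gd(\cW)\leq\bigl(\Delta(\cW)+\frac12\bigr)\ln(n+1)$.
\end{theorem}

The Barvinok--Pataki bound depends on the total number of constraints. Theorem~\ref{thm:local} depends on the number of constraints per dimension, maximized over the faces.

\section{Proofs of Theorems~\ref{thm:cone} and~\ref{thm:local}}\label{sec:proof}
Subsection~\ref{subsec:faces} shows that $\nu$ does not increase on faces and reduces the problem to equality constraints. Subsections~\ref{subsec:dim} and~\ref{subsec:peel} prove the two dimension estimates, and Subsection~\ref{subsec:finish} combines them.

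\subsection{Passing to a face}\label{subsec:faces}
We begin with a form of the transversality argument of Colin de Verdi\`ere~\cite{c98}.

\begin{lemma}\label{lem:ift}
Let $T$ be a finite-dimensional vector space, and let $\Phi_\varepsilon(\theta)\in\cS^n$ be smooth in $(\varepsilon,\theta)$ near $(0,\theta_0)\in\R\times T$, with $\Phi_0$ linear. Suppose that $\Phi_0(\theta_0)\succeq0$ has kernel $N$ and that $\Phi_0(T)|_N=\cS(N)$. Then for small $\varepsilon$ there is $\theta_\varepsilon$ such that $\Phi_\varepsilon(\theta_\varepsilon)\succeq0$ has corank $\dim N$. As $\varepsilon\to0$, we have $\theta_\varepsilon\to\theta_0$ and $\ker\Phi_\varepsilon(\theta_\varepsilon)\to N$.
\end{lemma}
\begin{proof}
Choose a basis in which $N$ is spanned by the last coordinates, and write $\Phi_\varepsilon(\theta)=\left(\begin{smallmatrix}A&B\\B^\top&D\end{smallmatrix}\right)$. At $(0,\theta_0)$ we have $A\succ0$, $B=0$ and $D=0$. So the Schur complement $\Psi=D-B^\top A^{-1}B$ vanishes there, and its derivative in $\theta$ is the surjective map $\theta\mapsto\Phi_0(\theta)|_N$. The implicit function theorem gives $\theta_\varepsilon\to\theta_0$ with $\Psi=0$. The matrix $\Phi_\varepsilon(\theta_\varepsilon)$ is then positive semidefinite, and its kernel consists of the vectors $(-A^{-1}Bx,x)$.
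\end{proof}

Surjectivity of a linear map is an open condition. So the property $\cW|_N=\cS(N)$ persists under small perturbations of $N$ and of a basis of $\cW$.

\begin{lemma}\label{lem:face}
If $N$ is a face subspace of $\cC$, then $\nu(\cC|_N)\leq\nu(\cC)$.
\end{lemma}
\begin{proof}
By induction on the length of the chain, we may assume that $N=\ker\Omega_0$ for a positive semidefinite $\Omega_0\in\cC$. Let $\cW=\spa\cC$. Choose $\theta_0\in\ri\cC$ such that $\theta_0|_N$ is stable for $\cC|_N$, with kernel $N'\subseteq N$ of dimension $\nu(\cC|_N)$.

Take a basis in which $\Omega_0=\diag(A_0,0)$ with $A_0\succ0$. For $\theta=\left(\begin{smallmatrix}A&B\\B^\top&D\end{smallmatrix}\right)\in\cW$, the Schur complement of the first block of $\Omega_0+\varepsilon\theta$ is $\varepsilon\Phi_\varepsilon(\theta)$, where
\[
\Phi_\varepsilon(\theta)=D-\varepsilon B^\top(A_0+\varepsilon A)^{-1}B\in\cS(N).
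\]
We have $\Phi_0(\theta)=\theta|_N$ and $\cW|_{N'}=\cS(N')$, so Lemma~\ref{lem:ift} applies and gives $\theta_\varepsilon$. For small $\varepsilon>0$ we have $\theta_\varepsilon\in\ri\cC$, and hence $\Omega_0+\varepsilon\theta_\varepsilon\in\ri\cC$. This matrix is positive semidefinite. Its kernel consists of the vectors $(-\varepsilon(A_0+\varepsilon A)^{-1}Bx,x)$ with $x\in\ker\Phi_\varepsilon(\theta_\varepsilon)$, where $A$ and $B$ are the blocks of $\theta_\varepsilon$. So the kernel has dimension $\dim N'$ and tends to $N'$, and the matrix is stable for small $\varepsilon$.
\end{proof}

The next lemma removes the inequalities.

\begin{lemma}\label{lem:tight}
Let $\cW=\spa\cC$ and $\Theta\in\ri\cC$, and suppose that $X_1$ minimizes $\langle\Theta,X\rangle$ over $F(\cC,X_1)$. Then $F(\cC,X_1)=F(\cW,X_1)$, and the support $N$ of this set satisfies $\cC|_N=\cW|_N$.
\end{lemma}
\begin{proof}
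Let $X\in F(\cC,X_1)$. The functional $\langle\cdot,X-X_1\rangle$ is nonpositive on $\cC$ and, by minimality, zero at $\Theta$. By (\ref{eq:ri}) it vanishes on $\cW$. This proves the first claim.

Now choose $X\in F(\cC,X_1)$ with range $N$. Let $Z$ be a symmetric matrix with range in $N$ such that $\langle\Omega,Z\rangle\leq0$ for all $\Omega\in\cC$. Then $X+\varepsilon Z\in F(\cC,X_1)$ for small $\varepsilon>0$, so $Z\in\cW^\perp$ by the first claim. Thus $\cC|_N$ and $\cW|_N$ have the same polar cone. Both are closed convex cones, so they are equal.
\end{proof}

\subsection{The dimension of a space with small $\nu$}\label{subsec:dim}
For a simple graph $H$ on $\{1,\dots,n\}$, let $\cW_H$ be the span of the matrices $E_{ii}$ and of the matrices $E_{ij}$ with $ij\in E(H)$. The following lemma is a degeneration of the kind used for initial ideals.

\begin{lemma}\label{lem:graph}
Let $\cW\subseteq\cS^n$ be a subspace that satisfies the rank-one condition. Then there is a graph $H$ on $n$ vertices with $\dim\cW_H=\dim\cW$ and $\nu(\cW_H)\leq\nu(\cW)$.
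\end{lemma}
\begin{proof}
After a change of basis, $E_{ii}\in\cW$ for all $i$. Give the position $(i,j)$, $i\leq j$, the weight $2^i+2^j$. These weights are distinct. The {\em leading position} of a nonzero matrix is the position of least weight at which it is nonzero.

By Gaussian elimination, $\cW$ has a basis $\Omega_1,\dots,\Omega_m$ with distinct leading positions. Let $\omega_1,\dots,\omega_m$ be their weights. The leading position of any nonzero member of $\cW$ is one of these $m$ positions, so they include all diagonal positions. Let $H$ be the graph formed by the others. Put $D_\varepsilon=\diag(\varepsilon^{2},\varepsilon^{4},\dots,\varepsilon^{2^n})$ and
\[
\Phi_\varepsilon(\theta)=\sum_{l=1}^m\theta_l\,\varepsilon^{-\omega_l}D_\varepsilon\Omega_lD_\varepsilon\qquad(\theta\in\R^m).
\]
This is a polynomial in $\varepsilon$. The image of $\Phi_\varepsilon$ is $D_\varepsilon\cW D_\varepsilon$ for $\varepsilon\neq0$, and it is $\cW_H$ for $\varepsilon=0$.

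Apply Lemma~\ref{lem:ift} to a stable matrix of $\cW_H$ of corank $\nu(\cW_H)$. For small $\varepsilon\neq0$ we obtain a stable matrix of $D_\varepsilon\cW D_\varepsilon$ of the same corank. Finally, $\nu(D_\varepsilon\cW D_\varepsilon)=\nu(\cW)$, since $D_\varepsilon$ is invertible.
\end{proof}

\begin{lemma}\label{lem:dim}
Let $\cW\subseteq\cS^n$ be a subspace that satisfies the rank-one condition, and let $s$ be an integer with $\nu(\cW)\leq s\leq n$. Then
\[
\dim\cW\leq sn-\binom{s}{2}.
\]
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=s$ the right-hand side equals $\dim\cS^n$. Let $n>s$. By Lemma~\ref{lem:graph} we may assume that $\cW=\cW_H$.

Let $Q$ be a maximal clique of $H$. The matrix $\sum_{i\notin Q}E_{ii}$ is stable and has corank $|Q|$, so $|Q|\leq s$. Let $z$ be the characteristic vector of $Q$. Then $zz^\top\in\cW$, so the hyperplane $N=z^\perp$ is a face subspace. The space $\cW|_N$ satisfies the rank-one condition, and $\nu(\cW|_N)\leq s$ by Lemma~\ref{lem:face}. The induction hypothesis gives
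\[
\dim\cW|_N\leq s(n-1)-\binom{s}{2}.
\]

It remains to bound the kernel of the restriction map $\cW\to\cW|_N$. A quadratic form that vanishes on $N$ has matrix $zy^\top+yz^\top$ for some $y\in\R^n$. Suppose that this matrix lies in $\cW_H$ and that $y_j\neq0$ for some $j\notin Q$. Its entry at $(i,j)$ equals $y_j$ for all $i\in Q$, so $j$ is adjacent to all of $Q$. This contradicts maximality. Hence $y$ is supported on $Q$, and the kernel has dimension at most $|Q|\leq s$.
\end{proof}

For spaces of the form $\cW_H$, Lemma~\ref{lem:dim} also follows from Hall's recent proof of the delta conjecture~\cite{hall}. Restriction to $z^\perp$ is the projection from a real point that underlies the lower bounds in~\cite{bssv}.

\subsection{Subtracting a matrix of rank one}\label{subsec:peel}
In this subsection $\cW$ is any subspace of $\cS^n$ that contains a positive definite matrix, and $F=F(\cW,X_0)$ with $X_0\neq0$. Define
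\[
B(F)=\{w\in\R^n\mid X\succeq ww^\top\text{ for some }X\in F\}.
\]
The condition $X\succeq ww^\top$ is equivalent to $\left(\begin{smallmatrix}1&w^\top\\w&X\end{smallmatrix}\right)\succeq0$. So $B(F)$ is compact and convex. It is also symmetric about the origin and different from $\{0\}$.

For $w\in B(F)$, put
\[
F/w=\{X'\succeq0\mid X'+ww^\top\in F\}.
\]
This is again an instance for $\cW$, as $F/w=F(\cW,X')$ for each of its members $X'$.

The following is the key lemma. Like the arguments of~\cite{b95,p98}, it counts dimensions at an extreme point, but here the extreme point belongs to $B(F)$ and not to $F$.

\begin{lemma}\label{lem:peel}
Let $w$ be an extreme point of $B(F)$, and let $N$ and $N'$ be the supports of $F$ and $F/w$. Then $N'\subsetneq N$ and
\[
\dim\cW|_N\ \geq\ \dim\cW|_{N'}+\dim N'+1.
\]
\end{lemma}
\begin{proof}
Since $B(F)$ is symmetric and is not $\{0\}$, we have $w\neq0$. As $w$ is extreme and $0\in B(F)$,
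\begin{equation}\label{eq:stretch}
\text{no $X\in F$ satisfies $X\succeq(1+\delta)ww^\top$ with $\delta>0$.}
\end{equation}
Take $X'\in F/w$ with range $N'$, and let $X=X'+ww^\top\in F$. If $w\in N'$, then $X'\succeq\delta ww^\top$ for small $\delta>0$, contrary to (\ref{eq:stretch}). So the range of $X$ is the direct sum $U=\R w\oplus N'$, and $U\subseteq N$.

We claim that every $Z\in\cW^\perp$ with range in $U$ has range in $N'$. In a basis of $U$ that consists of $w$ and a basis of $N'$, write
\[
X=\begin{pmatrix}1&0\\0&Y\end{pmatrix},\qquad Z=\begin{pmatrix}\alpha&y^\top\\y&Z_0\end{pmatrix},
\]
where $Y\succ0$. For small $|\varepsilon|$ we have $X+\varepsilon Z\in F$.

Suppose that $\alpha\neq0$. Replacing $Z$ by $-Z$ if necessary, assume that $\alpha>0$. The Schur complement of the second block of $X+\varepsilon Z$ is
\[
1+\varepsilon\alpha-\varepsilon^2y^\top(Y+\varepsilon Z_0)^{-1}y.
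\]
For small $\varepsilon>0$ this equals $1+\delta$ with $\delta>0$. Then $X+\varepsilon Z\succeq(1+\delta)ww^\top$, contrary to (\ref{eq:stretch}). Hence $\alpha=0$.

Now regard $y$ as a vector of $N'$. For small $|\varepsilon|$,
\[
X+\varepsilon Z-(w+\varepsilon y)(w+\varepsilon y)^\top=\begin{pmatrix}0&0\\0&Y+\varepsilon Z_0-\varepsilon^2yy^\top\end{pmatrix}\succeq0.
\]
So $w+\varepsilon y$ and $w-\varepsilon y$ both lie in $B(F)$. Since $w$ is extreme, $y=0$. This proves the claim.

For any subspace $M$, the codimension of $\cW|_M$ in $\cS(M)$ is the dimension of the space of matrices in $\cW^\perp$ with range in $M$. By the claim, this codimension is the same for $U$ and $N'$. Therefore
\[
\dim\cW|_N\geq\dim\cW|_U=\dim\cW|_{N'}+\dim\cS(U)-\dim\cS(N')=\dim\cW|_{N'}+\dim N'+1.\qedhere
\]
\end{proof}

\subsection{Counting the steps}\label{subsec:finish}
Start with $F_0=F(\cW,X_0)$. As long as $F_i\neq\{0\}$, choose any extreme point $w_{i+1}$ of $B(F_i)$ and put $F_{i+1}=F_i/w_{i+1}$. Let $N_i$ be the support of $F_i$, and put
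\[
n_i=\dim N_i,\qquad m_i=\dim\cW|_{N_i}.
\]
By Lemma~\ref{lem:peel} the supports shrink strictly, so we reach $F_\rho=\{0\}$ for some $\rho$. Then $\sum_{i=1}^\rho w_iw_i^\top$ is a member of $F_0$ of rank at most $\rho$. We have $n_\rho=m_\rho=0$ and
\begin{equation}\label{eq:rec}
n_i\geq\rho-i,\qquad m_i\geq m_{i+1}+n_{i+1}+1\qquad(0\leq i<\rho).
\end{equation}
In particular,
\begin{equation}\label{eq:bp}
m_i\geq1+2+\dots+(\rho-i)=\binom{\rho-i+1}{2}.
\end{equation}
For $i=0$ this is the Barvinok--Pataki bound. We will also use the elementary inequality $\ln(1+1/x)\geq1/(x+\frac12)$ for $x>0$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\Delta=\Delta(\cW)$. By Lemma~\ref{lem:facial} each $N_i$ is a face subspace, so $m_i\leq\Delta n_i$. Then (\ref{eq:rec}) gives
\[
m_i+\Delta\ \geq\ m_{i+1}+\frac{m_{i+1}}{\Delta}+1+\Delta\ =\ \Bigl(1+\frac1\Delta\Bigr)(m_{i+1}+\Delta).
\]
Hence $\Delta(n+1)\geq m_0+\Delta\geq(1+1/\Delta)^\rho\Delta$, and so $\rho\leq(\Delta+\frac12)\ln(n+1)$.
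\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, let $X_0\succeq0$, $\cW=\spa\cC$ and $\Theta\in\ri\cC$. Let $X_1$ minimize $\langle\Theta,X\rangle$ over $F(\cC,X_0)$. Since $F(\cC,X_1)\subseteq F(\cC,X_0)$, Lemma~\ref{lem:tight} applies to $X_1$. Run the above process from
\[
F_0=F(\cW,X_1)=F(\cC,X_1)\subseteq F(\cC,X_0).
\]
It suffices to bound the number $\rho$ of steps.

By Lemma~\ref{lem:facial}, $N_0$ is a face subspace of $\cC$, and by Lemma~\ref{lem:tight}, $\cW|_{N_0}=\cC|_{N_0}$. So $\nu(\cW|_{N_0})\leq s$ by Lemma~\ref{lem:face}. All members of $F_i$ have range in $N_0$, so $F_i$ is an instance for $\cW|_{N_0}$. Applying Lemmas~\ref{lem:facial} and~\ref{lem:face} to this space, we get $\nu(\cW|_{N_i})\leq s$ for every $i$. Each $\cW|_{N_i}$ satisfies the rank-one condition.

If $s=0$, then $m_0=0$ by Lemma~\ref{lem:dim}, and so $\rho=0$ by (\ref{eq:bp}). Assume that $s\geq1$. We show that
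\begin{equation}\label{eq:key}
\Bigl(1+\frac1s\Bigr)^{\rho-s}\leq\frac{n+1}{s+1}.
\end{equation}
As $s\leq n$, this is clear if $\rho\leq s$. Let $\rho>s$, and put $x_i=m_i+\binom{s+1}{2}$. For $0\leq i\leq\rho-s$ we have $n_i\geq s$, so Lemma~\ref{lem:dim} gives
\[
x_i\leq s(n_i+1).
\]
Together with (\ref{eq:rec}), this yields
\[
x_i\geq x_{i+1}+n_{i+1}+1\geq\Bigl(1+\frac1s\Bigr)x_{i+1}\qquad(0\leq i<\rho-s).
\]
By (\ref{eq:bp}) we have $x_{\rho-s}\geq s(s+1)$. Therefore
\[
s(n+1)\geq x_0\geq\Bigl(1+\frac1s\Bigr)^{\rho-s}s(s+1),
\]
which is (\ref{eq:key}).

Taking logarithms gives $\rho\leq s+(s+\frac12)\ln\frac{n+1}{s+1}$. Since $(1+1/s)^s\geq2$ and $s+1\geq2$, it also gives
\[
\rho\leq s+s\log_2\frac{n+1}{s+1}\leq s\log_2(n+1).\qedhere
\]
\end{proof}

\subsection{Computational aspect}
The bound on $\rho$ holds for every choice of extreme points, and a random objective finds one. This leads to the following algorithm for a feasible ${\rm P}(G,\Sigma,c)$.
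\begin{enumerate}
\item Find a solution $X_1$ that maximizes $\sum_{e=ij\in E}\sigma(e)X[i,j]$. Let $a$ be the partial matrix formed by the entries of $X_1$ on the diagonal and on $E$.
\item While $a\neq0$, do the following. Draw a standard Gaussian vector $u\in\R^n$, and find a positive semidefinite completion $X$ of $a$ that maximizes $u^\top Xu$. Record $w=Xu/\sqrt{u^\top Xu}$, and subtract the corresponding entries of $ww^\top$ from $a$.
\item Output the sum of the matrices $ww^\top$ over the recorded vectors.
\end{enumerate}

\begin{corollary}
With probability one, the algorithm stops after at most $\nu(G,\Sigma)\log_2(n+1)$ rounds of Step~2. It outputs a solution of ${\rm P}(G,\Sigma,c)$ whose rank is at most the number of rounds.
\end{corollary}
\begin{proof}
Let $\cC=\cC(G,\Sigma)$. The matrix $\Theta=-\sum_{e=ij}\sigma(e)E_{ij}$ lies in $\ri\cC$, and $F(\cC,X_1)$ consists of solutions of ${\rm P}(G,\Sigma,c)$. So $X_1$ satisfies the hypothesis of Lemma~\ref{lem:tight}. In view of the proof of Theorem~\ref{thm:cone}, it remains to show that each $w$ is almost surely an extreme point of $B(F)$, where $F$ is the current set of completions.

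If $X'\in F$ and $X'\succeq vv^\top$, then $(u^\top v)^2\leq u^\top X'u\leq u^\top Xu$. The last quantity is almost surely positive, since $F\neq\{0\}$. The vector $w$ satisfies $X\succeq ww^\top$ by the Cauchy--Schwarz inequality, and $u^\top w=\sqrt{u^\top Xu}$. So $w$ maximizes $u^\top v$ over $v\in B(F)$. The support function of $B(F)$ is convex and hence differentiable almost everywhere. Where it is differentiable the maximizer is unique, and a unique maximizer is an extreme point.
\end{proof}

The algorithm needs neither the value of $\nu$ nor a decomposition of the graph. It does assume that semidefinite programs are solved exactly, and we make no claim about bit complexity. By contrast, asking for a rank below $\nu$ can be NP-hard: this happens for rank two on cycles with doubled edges~\cite{nlv}, where $\nu=3$.

\section{Signed Graphs on Surfaces}\label{sec:surface}
Theorem~\ref{thm:main} turns any upper bound on $\nu$ into a bound on the rank. We illustrate this with a class of unbounded treewidth. Suppose that a connected signed graph is cellularly embedded in a closed surface of Euler characteristic $2-g$. A face is {\em odd} if its boundary walk traverses odd edges an odd number of times.

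\begin{corollary}\label{cor:surface}
If there are $t$ odd faces, then $\gd(G,\Sigma)\leq(4g+2t+1)\log_2(n+1)$.
\end{corollary}

For a graph $H$, let $\ell(H)$ be the largest dimension of a subspace of $\R^{V(H)}$ in which the positive support of every nonzero vector is nonempty and induces a connected subgraph. This is the parameter $\lambda$ of van der Holst, Laurent and Schrijver~\cite{hls}. We use two known results on the Colin de Verdi\`ere number $\mu$:
\begin{itemize}
\item $\ell(H)\leq\mu(H)+2$ for every graph $H$ (Pendavingh~\cite{p});
\item $\mu(H)\leq7-2\chi$ if $H$ embeds in a closed connected surface of Euler characteristic $\chi$ (Besson and Colin de Verdi\`ere; see~\cite{ll}).
\end{itemize}
The {\em double cover} $\tilde G$ of $(G,\Sigma)$ has vertex set $V\times\{1,-1\}$. For each edge $e=ij$ and each $\tau=\pm1$, it has an edge between $(i,\tau)$ and $(j,\sigma(e)\tau)$.

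\begin{lemma}\label{lem:cover}
$\nu(G,\Sigma)\leq\ell(\tilde G)$.
\end{lemma}
\begin{proof}
Let $\Omega\in S(G,\Sigma)$ be positive semidefinite with the SAP, and let $0\neq x\in\ker\Omega$. Define $\tilde x(i,\tau)=\tau x_i$. The positive support of $\tilde x$ has one vertex above each $i$ with $x_i\neq0$. Two of its vertices are adjacent exactly when some edge $e=ij$ below them has $\sigma(e)x_ix_j>0$. It suffices to show that this support is connected.

If it is not, the support of $x$ splits into nonempty sets $I$ and $J$ such that $\sigma(e)x_ix_j<0$ for every edge $e=ij$ with $i\in I$ and $j\in J$. Write $x=y+z$, with $y$ supported on $I$ and $z$ on $J$. For adjacent $i\in I$ and $j\in J$, all edges between them have the same sign, and so $\Omega[i,j]x_ix_j>0$. Thus $y^\top\Omega z\geq0$, with equality only if no edge joins $I$ and $J$.

Since $\Omega x=0$, we have $0\leq y^\top\Omega y=-y^\top\Omega z\leq0$. Hence $\Omega y=\Omega z=0$, and no edge joins $I$ and $J$. Then $yz^\top+zy^\top$ violates the SAP.
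\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
We show that $\nu(G,\Sigma)\leq4g+2t+1$. Suppose first that every cycle has an even number of odd edges. After changing the signs of some rows and the same columns, a matrix in $S(G,\Sigma)$ is irreducible with nonpositive off-diagonal entries. The Perron--Frobenius theorem then gives $\nu\leq1$.

Otherwise $\tilde G$ is connected. Each even face lifts to two closed walks in $\tilde G$, and each odd face to one. Attaching discs along these walks embeds $\tilde G$ in a double cover of the surface that is branched at one point of each odd face. This surface has Euler characteristic $2(2-g)-t$. Hence $\mu(\tilde G)\leq4g+2t-1$, and the bound follows from Lemma~\ref{lem:cover}.
\end{proof}

\section{Realizable Dimension of Tensegrities}\label{sec:tensegrity}
We follow the terminology of~\cite{ot}. A {\em tensegrity} is a multigraph $G$ whose edges are marked as cables or struts, together with a configuration $p:V\to\R^d$. A {\em deformation} is a configuration, in any dimension, in which no cable is longer and no strut is shorter. The {\em realizable dimension} $\rd(G)$ is the least $k$ such that every tensegrity on $G$ has a deformation of affine dimension at most $k$.

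Let $F_{ij}=(e_i-e_j)(e_i-e_j)^\top$. A tensegrity whose configuration $p$ affinely spans $\R^d$ is {\em super stable}~\cite{c82} if both of the following hold.
\begin{itemize}
\item There are weights $\omega$, positive on cables and negative on struts, such that $\sum_{e=ij}\omega(e)F_{ij}$ is positive semidefinite and its kernel is spanned by the all-one vector $\mathbf{1}$ and the coordinates of $p$.
\item The matrices $(p(i)-p(j))(p(i)-p(j))^\top$, $ij\in E$, span $\cS^d$.
\end{itemize}
The {\em super stability number} $\lambda(G)$ is the largest such $d$, maximized over the components of $G$. Oba and Tanigawa~\cite{ot} proved that $\lambda$ is minor monotone and that $\lambda(G)\leq\rd(G)$. We obtain a converse.

\begin{corollary}
For every multigraph $G$ with $n$ vertices,
\[
\lambda(G)\leq\rd(G)\leq\max\{1,\ \lambda(G)\log_2n\}.
\]
\end{corollary}
\begin{proof}
Consider a tensegrity on $G$, and suppose first that the cables form a connected spanning subgraph. On the space $\mathbf{1}^\perp$ of dimension $n-1$, let $\cC$ be generated by $F_{ij}$ for the cables and $-F_{ij}$ for the struts. The sum of the cable generators is positive definite on $\mathbf{1}^\perp$, and the edges of a spanning tree give the rank-one condition.

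Center all configurations at the origin, and let $X_0$ be the Gram matrix of $p$. Then $F(\cC,X_0)$ is the set of Gram matrices of the deformations, and rank equals affine dimension. If $\Omega$ is stable for $\cC$ with corank $d$, then a basis of its kernel in $\mathbf{1}^\perp$ gives the coordinates of a super stable tensegrity on $G$ of dimension $d$. Hence $\nu(\cC)\leq\lambda(G)$. By Theorem~\ref{thm:cone} there is a deformation of dimension at most $\lambda(G)\log_2n$.

In general, apply this to the tensegrity induced on each component of the graph of cables, using the minor monotonicity of $\lambda$. Only struts join different components. They are satisfied once the components are translated far apart in a common space of dimension at least one.
\end{proof}

\section{Pythagoras Numbers}\label{sec:sos}
Let $Y\subseteq\mathbb{P}^{n-1}$ be a real projective variety, possibly reducible. A {\em Gram matrix} of a quadratic form $f$ on $Y$ is a matrix $X\succeq0$ with $x^\top Xx=f$ modulo the ideal of $Y$. The {\em Pythagoras number} $\py(Y)$ is the least $k$ such that every sum of squares of linear forms on $Y$ is a sum of $k$ squares, that is, has a Gram matrix of rank at most $k$.

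Let $u(Y)$ be the largest rank of a matrix that is the only Gram matrix of its form. Clearly $u(Y)\leq\py(Y)$. The lower bound on $\py(Y)$ by quadratic persistence in~\cite{bssv} arises from forms of this kind. The next corollary shows that such forms always give nearly the right answer.

\begin{corollary}
If the real points of $Y$ do not lie in a hyperplane, then
\[
u(Y)\leq\py(Y)\leq u(Y)\log_2(n+1).
\]
\end{corollary}
\begin{proof}
Let $\cW\subseteq\cS^n$ be the orthogonal complement of the space of quadrics that vanish on $Y$. It contains $zz^\top$ for every real point $z$ of $Y$, so it is a constraint cone and satisfies the rank-one condition. The set $F(\cW,X_0)$ consists of the Gram matrices of $x^\top X_0x$. So $\py(Y)=\gd(\cW)$, and $\nu(\cW)\leq u(Y)$ by Lemma~\ref{lem:lower}. Now apply Theorem~\ref{thm:cone}.
\end{proof}

\section{Conclusion}
The main open problem is whether $\gd(G,\Sigma)=\nu(G,\Sigma)$ for all signed graphs, which would include the question of Laurent and Varvitsiotis. We know of no cone that satisfies the rank-one condition and has $\gd(\cC)>\nu(\cC)$. The example in Section~\ref{sec:main} shows that a proof of equality would have to use this condition.

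A weaker question is whether $\gd(G,\Sigma)$ is bounded by a function of $\nu(G,\Sigma)$ alone. For the ordinary completion problem this follows from the grid theorem, but for signed graphs our bound still depends on $n$.

It would also be useful to characterize by excluded minors the classes of signed graphs on which $\nu$ is bounded. By Theorem~\ref{thm:main}, every feasible instance in such a class has a solution of logarithmic rank.

\end{document}
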